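\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\wec}[1]{{\mathbf{#1}}}
\newcommand{\form}{\operatorname{form}}
\newcommand{\Surj}{\operatorname{Surj}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}

\title[Recognizing quotients of finite subdirect powers]{Recognizing quotients and retracts\\ of finite subdirect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the formation generated by a finite algebra can have an
undecidable membership problem, and that it is undecidable whether a
subalgebra of a finite algebra is a retract of a finite subdirect power.
Both questions are decidable for finite algebras in varieties with a
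nontrivial congruence identity, finite groups among them. Among idempotent
Maltsev conditions this is the exact boundary.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{KR}, Keith Kearnes and Alexander Rasstrigin take up a question
that Peter Neumann \cite{neumann} had answered for finite nilpotent groups:
When is a subalgebra $\mathbb B$ of an algebra $\mathbb A$ a homomorphic
image of a finite subdirect power of $\mathbb A$? They show that $2$-term
supernilpotence of $\mathbb A$ is sufficient, and even makes $\mathbb B$ a
retract. They also show, by a counting argument in a six-element algebra,
that nilpotence is not sufficient. Behind both results lies a general
problem: Given finite algebras $\mathbb A$ and $\mathbb B$, how can one
tell whether such a representation exists?

If arbitrary subalgebras of powers are allowed, the answer goes back to
Birkhoff \cite{birkhoff}: $|A|^{|B|}$ factors are enough, so a finite search
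settles the matter. For subdirect powers his argument breaks down. New
generators are needed to make a subalgebra subdirect, and new generators
call for new factors.

We prove that in general one cannot tell, and we determine exactly which
idempotent Maltsev conditions on $\mathbb A$ make it possible to tell. They
are the conditions that fail in semilattices. In particular, there is an
algorithm that decides whether one finite group belongs to the formation
generated by another.

The negative half comes from an example, given in the last section. From a
two-counter machine we build a finite algebra $\mathbb A$ such that:
\begin{enumerate}
\item $\mathbb A$ is an expansion of a semilattice.
\item The formation generated by $\mathbb A$ encodes the set of inputs on
which the machine halts.
\item A certain three-element subalgebra of $\mathbb A$ is a retract of a
finite subdirect power of $\mathbb A$ exactly when the machine halts on
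input $0$.
\end{enumerate}

\section{Discussion}

Algebras are nonempty and have finite signature, and a finite algebra is
given by its operation tables. An algebra satisfies a Maltsev condition if
the variety it generates does. We consider two problems about a pair
$\mathbb A,\mathbb B$ of similar finite algebras.
\begin{enumerate}
\item[(Q)] Is $\mathbb B$ a quotient of a finite subdirect power of $\mathbb A$?
\item[(R)] Is $\mathbb B$ a retract of a finite subdirect power of $\mathbb A$?
\end{enumerate}

\begin{theorem}\label{main}
Let $\Sigma$ be an idempotent Maltsev condition, and restrict {\rm(Q)} and
{\rm(R)} to pairs in which $\mathbb A$ satisfies $\Sigma$.
\begin{enumerate}
\item If $\Sigma$ fails in the variety of semilattices, then both problems
are decidable.
\item If $\Sigma$ holds in the variety of semilattices, then both problems
are undecidable, even when $\mathbb B$ is a three-element subalgebra of
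$\mathbb A$. Moreover, there is a single $\mathbb A$ satisfying $\Sigma$
for which {\rm(Q)}, with input $\mathbb B$, is undecidable.
\end{enumerate}
\end{theorem}

\subsection{\sc The two halves.}
A locally finite variety satisfies an idempotent Maltsev condition that
fails in semilattices if and only if it omits the tame congruence types
$\mathbf 1$ and $\mathbf 5$ \cite[Theorem~9.8]{HM}. This is also equivalent
to satisfying a nontrivial congruence identity \cite[Chapter~9]{HM}. Item
(1) therefore follows from the next theorem.

\begin{theorem}\label{decidable}
There is an algorithm that solves {\rm(Q)} and {\rm(R)} whenever the
variety generated by $\mathbb A$ omits types $\mathbf 1$ and $\mathbf 5$.
\end{theorem}

An expansion of a semilattice satisfies every Maltsev condition that holds
in semilattices. It is undecidable whether a given two-counter machine
halts on input $0$, and there is a two-counter machine whose set of halting
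inputs is undecidable \cite{minsky}. Item (2) therefore follows from the
next theorem.

\begin{theorem}\label{example}
There are a finite signature and a computable sequence
$\mathbb B_0,\mathbb B_1,\ldots$ of finite algebras of that signature, with
$|B_0|=3$, for which the following holds. From a two-counter machine
$\mathcal M$ one can compute a finite algebra $\mathbb A$ of the same
signature such that:
\begin{enumerate}
\item $\mathbb A$ has a semilattice operation, and $\mathbb B_0\le\mathbb A$.
\item $\mathbb B_m$ is a quotient of a finite subdirect power of
$\mathbb A$ if and only if $\mathcal M$ halts on input $m$.
\item If $\mathcal M$ halts on input $0$, then $\mathbb B_0$ is a retract
of a finite subdirect power of $\mathbb A$.
\end{enumerate}
\end{theorem}

\subsection{\sc Formations versus pseudovarieties.}
A \emph{formation} is a class closed under homomorphic images and finite
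subdirect products. It is a \emph{pseudovariety} if it is also closed under
subalgebras. The formation $\form(\mathbb A)$ generated by $\mathbb A$
consists of the quotients of finite subdirect powers of $\mathbb A$, so (Q)
is its membership problem. Membership in the pseudovariety generated by a
finite algebra is always decidable. By contrast:

\begin{corollary}
Some finite algebra generates a formation with undecidable membership
problem.
\end{corollary}

For algebras of supernilpotence class $c$, the representation in \cite{KR}
uses $2^{c+1}-1$ factors. A computable bound on the number of factors would
reduce (Q) and (R) to finite searches, so we also get:

\begin{corollary}
No computable function of $|A|$ bounds the least number of factors needed
to represent a subalgebra of $\mathbb A$ as a quotient, or as a retract, of
a finite subdirect power of $\mathbb A$, when such a representation exists.
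\end{corollary}

\subsection{\sc Groups and other classical algebras.}
Congruence modular varieties omit types $\mathbf 1$ and $\mathbf 5$, so
Theorem~\ref{decidable} covers all finite groups, rings, Lie rings and
loops, and all their expansions.

\begin{corollary}\label{groups}
For finite algebras $\mathbb A,\mathbb B$ in varieties with a nontrivial
congruence identity, and in particular for finite groups, it is decidable
whether $\mathbb B\in\form(\mathbb A)$, whether
$\form(\mathbb A)=\form(\mathbb B)$, and whether $\form(\mathbb A)$ is a
pseudovariety.
\end{corollary}

For the last assertion, note that a subalgebra of $\mathbb A^n$ is a
subdirect product of subalgebras of $\mathbb A$. Hence $\form(\mathbb A)$
is a pseudovariety if and only if it contains each of the finitely many
subalgebras of $\mathbb A$.

Bryant, Bryce and Hartley \cite{BBH} proved that the formation generated by
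a finite solvable group has only finitely many subformations. Gasch\"utz
conjectured the same for every finite group. Burichenko proved this for
socle length at most $2$ \cite{bur1} and refuted it in general \cite{bur2};
see also \cite{lin}. We know of no earlier algorithm for membership in the
formation generated by an arbitrary finite group.

\subsection{\sc Sources of the methods.}
The well-quasi-order in Lemma~\ref{modules} is that of Aichinger, Mayr and
McKenzie \cite{AMM}. Its use for modules, and part (1) of that lemma, are
due to Sam and Snowden \cite{SS}; we add a form of Buchberger's criterion.
Lemma~\ref{cosets} estimates the degree of a sifting procedure in the style
of Sims \cite{sims}. Claim~\ref{associative} uses Lewin's version of the
Magnus embedding \cite{lewin}.

Simulating machines in expansions of flat semilattices is McKenzie's idea
\cite{mckenzie}. Mar\'oti \cite{maroti} and Moore \cite{moore} simulate
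counter machines in powers of a finite algebra, with coordinates as the
units being counted. The new difficulty here is that a term has to work in
\emph{every} subdirect power, where nothing keeps different units apart. We
meet it with terms that branch over all choices of the next unit.

\subsection{\sc What is not settled.}
We do not know whether it is decidable, for an arbitrary finite algebra
$\mathbb A$, that $\form(\mathbb A)$ is a pseudovariety, nor whether (Q) is
decidable for semigroups. Our algorithm terminates by Higman's lemma, and
we claim no useful bound on its running time.

\section{The proof of Theorem~\ref{decidable}}

We first show that a homomorphism from a subpower of $\mathbb A$ is
described, one prime quotient at a time, by functions of bounded degree
over prime fields. This turns (Q) into a problem of linear algebra in an
unbounded number of variables. We then show how to solve such problems.

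\subsection{\sc Functions of small degree.}
Let $D$ be a subset of a finite product of finite sets. A function
$D\to\mathbb F_p$ has \emph{degree at most $r$} if it is a sum of functions
that each depend on at most $r$ coordinates. A map $\rho$ from $D$ to
another such product has \emph{degree at most $r$} if every
$\mathbb F_p$-valued function of a single coordinate of $\rho$ does. These
bounds add under multiplication. They multiply under composition, because a
function of $k$ coordinates is a sum of products of $k$ functions of one
coordinate.

\begin{lemma}\label{cosets}
Let $P=P_1\times\cdots\times P_n$ be a product of $p$-groups of order at
most $s$, where $s\ge p$, and let $H\le P$. There is a map $\rho:P\to P$ of
degree at most $s^{2s}$ such that $\rho(g)=\rho(g')$ if and only if
$gH=g'H$.
\end{lemma}

\begin{proof}
Choose normal series $P_i=P_i^0\ge\cdots\ge P_i^s=1$ with factors of order
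$1$ or $p$. Put $P^j=\prod_iP_i^j$, and write the vector space
$V_j=P^{j-1}/P^j$ additively. Fix a transversal for $P_i^{j-1}$ in each
$P_i$. Write $g=tz$, with $t$ in the product of the transversals and
$z\in P^{j-1}$, and put $\ell_j(g)=zP^j$. The $i$-th coordinate of
$\ell_j(g)$ depends only on $g_i$, and
\[
\ell_j(gh)=\ell_j(g)+hP^j\qquad(h\in P^{j-1}).
\]

Let $W_j$ be the image of $H\cap P^{j-1}$ in $V_j$, and let $W_j'$ be a
complement. Choose $h_1,\ldots,h_k\in H\cap P^{j-1}$ representing a basis
of $W_j$, and linear forms $\alpha_l$ on $V_j$ such that
$v+\sum_l\alpha_l(v)\,(h_lP^j)\in W_j'$ for all $v$. Define
\[
\rho_j(g)=g\,h_1^{\alpha_1(\ell_j(g))}\cdots h_k^{\alpha_k(\ell_j(g))},
\]
reading exponents in $\{0,\ldots,p-1\}$. The map $\rho_j$ preserves the
coset $gH$, moves $\ell_j$ into $W_j'$, and does not change
$\ell_1,\ldots,\ell_{j-1}$. So $\rho=\rho_s\circ\cdots\circ\rho_1$ sends
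$g$ to an element of $gH$ with $\ell_j\in W_j'$ for all $j$. A coset has
only one such element: if $g$ and $gh$ were two, and
$h\in P^{j-1}\setminus P^j$, then $0\ne hP^j\in W_j\cap W_j'$.

It remains to see that $\rho_j$ has degree at most $s^2$. Compute its
$i$-th coordinate in the group algebra $\mathbb F_p[P_i]$, whose
augmentation ideal $J$ satisfies $J^s=0$. The $l$-th power in the product
has the form $1+y_l$ with $y_l\in J$. The coefficients of $y_l$ are
polynomials of degree less than $p$ in $\alpha_l(\ell_j(g))$, which has
degree at most $1$. When we expand $g_i\prod_l(1+y_l)$, only products of
fewer than $s$ of the $y_l$ survive. So the coefficients of $\rho_j(g)_i$
have degree at most $1+(s-1)(p-1)\le s^2$. Every function of
$\rho_j(g)_i$ is a linear combination of these coefficients.
\end{proof}

For the rest of the section put $s=|A|!$ and $r=s^{2s}$.

\begin{lemma}\label{degree}
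Let $\mathbb D\le\mathbb A^n$, let $\delta\prec\delta^*$ be congruences of
$\mathbb D$ forming a prime quotient of type $\mathbf 2$, $\mathbf 3$ or
$\mathbf 4$, and let $(x,y)\in\delta^*\setminus\delta$. There are a prime
$p\le|A|$ and a function $\varphi:D\to\mathbb F_p$ of degree at most $r$
such that $\varphi(x)\ne\varphi(y)$ and $\varphi$ is constant on each
$\delta$-class contained in $x/\delta^*$.
\end{lemma}

\begin{proof}
By \cite[Theorem~2.8]{HM} there is a unary polynomial $f$ of $\mathbb D$
whose range is a $\langle\delta,\delta^*\rangle$-minimal set, and for which
$(f(x),f(y))\notin\delta$. It maps $x/\delta^*$ into a trace, hence into
the body $Z$ of the minimal set. Like every polynomial of $\mathbb D$, it
acts coordinatewise.

In types $\mathbf 3$ and $\mathbf 4$ the body has two elements
\cite[Lemma~4.17]{HM}, which must be $f(x)$ and $f(y)$. Choose a coordinate
$i$ in which they differ, and let $\varphi(z)\in\mathbb F_2$ be the truth
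value of $f(z)_i=f(x)_i$.

In type $\mathbf 2$ the algebra induced on $Z$ is nilpotent, has a Maltsev
operation $d$, and has order a power of some prime $p$
\cite[Chapter~4, especially Theorem~4.31, and Theorem~13.9]{HM}. The maps
$u\mapsto d(u,a,b)$, for $a,b\in Z$, are permutations of $Z$ that generate
a $p$-group $G$. To see this, represent the induced algebra as a central
extension with universe $C\times\bar Z$, where $C$ is an abelian group
\cite[Chapter~7]{FM}. Each of the maps takes the form
$(c,z)\mapsto(c+\tau(z),d(z,\bar a,\bar b))$. So the kernel of the action
on $\bar Z$ embeds in the $p$-group $C^{\bar Z}$, and induction applies.

Since $d$ acts coordinatewise, $G$ embeds in $P=\prod_iP_i$, where $P_i$ is
the $p$-group that $G$ induces on the $i$-th projection of $Z$. We have
$|P_i|\le s$, and $p\le|A|$ because some $P_i$ is nontrivial. Fix $o\in Z$.
Let $H\le G$ be the stabilizer of the $\delta|_Z$-class of $o$, and for
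$u\in Z$ let $g_u\in G$ be the map $d(-,o,u)$. The $i$-th coordinate of
$g_u$ depends only on $u_i$. Since $g_u(o)=u$, and $G$ permutes the
$\delta|_Z$-classes,
\[
(u,v)\in\delta\iff g_uH=g_vH\iff\rho(g_u)=\rho(g_v),
\]
where $\rho$ is given by Lemma~\ref{cosets}. Choose a coordinate $i$ in
which $\rho(g_{f(x)})$ and $\rho(g_{f(y)})$ differ. For $z\in x/\delta^*$
let $\varphi(z)\in\mathbb F_p$ be the truth value of
$\rho(g_{f(z)})_i=\rho(g_{f(x)})_i$. On $x/\delta^*$ this is a sum of
functions of at most $r$ coordinates of $z$. Extend the summands to $D$ so
that they still depend only on those coordinates.
\end{proof}

\subsection{\sc Modules.}
Fix $K=\mathbb F_p$. The letters $X,Y,I$ denote finite nonempty sets, and
$[n]=\{1,\ldots,n\}$. A \emph{module} is a contravariant functor $M$ from
finite nonempty sets and surjections to finite-dimensional $K$-spaces. An
element $u\in M(X)$ has \emph{size} $|X|$, and a surjection $\sigma:Y\to X$
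carries it to an element $u\sigma\in M(Y)$. We call $u$ \emph{torsion} if
$u\sigma=0$ for some $\sigma$. Direct sums and tensor products are formed
separately on each $X$.

Let $F_I(X)$ be the space with basis $\Surj(X,I)$. The module $F_I$ is
freely generated by the identity map of $I$, and a \emph{free module} is a
finite direct sum of modules of this form.

Every module and morphism below can be computed on any one given $X$ by
finite linear algebra, and we consider no others. The issue is to control
all $X$ at once. Call $M$ \emph{effective} if we can compute a finite
presentation for it, that is, a surjection from a free module onto $M$
together with finitely many generators for its kernel. Assertions of
effectiveness are always meant uniformly in the data.

\begin{lemma}\label{modules}
\mbox{}
\begin{enumerate}
\item Submodules of finitely generated modules are finitely generated.
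\item Direct sums and tensor products of two effective modules are
effective. So are kernels, images and cokernels of morphisms between
effective modules.
\item It is decidable whether an element of an effective module is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=F_{I_1}\oplus\cdots\oplus F_{I_c}$, and order each $I_j$ linearly.
The \emph{monomials} of $F([n])$ are its basis elements $(j,a)$, where
$a\in\Surj([n],I_j)$ is read as a word. Order them first by $j$ and then
lexicographically. Call a surjection $\sigma:[n]\to[k]$ \emph{ordered} if
$\min\sigma^{-1}(i)$ increases with $i$. Ordered surjections are closed
under composition, and every surjection is an ordered one followed by a
permutation. If $\sigma$ is ordered, then $u<v$ implies $u\sigma<v\sigma$,
and we call $u\sigma$ a \emph{multiple} of $u$.

In any infinite sequence of monomials, some term is a multiple of an
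earlier one. Indeed, mark the first occurrence of each letter in each word.
Higman's lemma \cite{higman} gives a term $(j,a)$, a later term $(j,b)$,
and an embedding $h$ of $a$ as a subword of $b$ that respects marks. Send
each position $h(i)$ to $i$, and every other position $k$ to the first
occurrence of $b_k$ in $a$. This defines an ordered $\sigma$ with
$b=a\sigma$.

Consequently, for each submodule $N\le F$ there is an $m$ such that
\begin{enumerate}
\item[$(*)$] every leading monomial of an element of $N$ is a multiple of
the leading monomial of an element of $N$ of size at most $m$.
\end{enumerate}
By repeated cancellation of leading monomials, $N$ is then generated in
sizes at most $m$. This proves (1).

\begin{claim}\label{buchberger}
If $N$ is generated in sizes at most $m$, and $(*)$ holds for leading
monomials of size at most $m^2$, then $(*)$ holds.
\end{claim}

Let $G_n$ be the set of elements $g\sigma\in N([n])$, where $\sigma$ is
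ordered and $g\in N$ is monic of size at most $m$. This set spans $N([n])$.
Suppose that $g_1\sigma_1,g_2\sigma_2\in G_n$ have the same leading
monomial $u$. The map $(\sigma_1,\sigma_2)$ takes $k\le m^2$ values, so
$\sigma_i=\rho_i\tau$ for an ordered $\tau:[n]\to[k]$ and ordered
$\rho_1,\rho_2$. The elements $g_1\rho_1$ and $g_2\rho_2$ have a common
leading monomial $u_0$, with $u_0\tau=u$. By hypothesis their difference is
a linear combination of elements of $G_k$ with leading monomials below
$u_0$. Applying $\tau$ expresses $g_1\sigma_1-g_2\sigma_2$ by elements of
$G_n$ with leading monomials below $u$.

Now keep just one element of $G_n$ for each leading monomial that occurs in
$G_n$. By induction on the monomial, the elements kept still span $N([n])$.
Their leading monomials are distinct, so every nonzero element of $N([n])$
has one of these as its leading monomial. The claim follows.

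Given generators for $N$, the hypothesis of Claim~\ref{buchberger} can be
tested, and it holds for all large $m$. So we can find an $m$ satisfying
$(*)$. Suppose that $F=F'\oplus F''$, with the summands of $F''$ listed
first. An element lies in $F''$ exactly when its leading monomial does.
Hence $N\cap F''$ is generated in sizes at most $m$, and we can compute
generators for it.

Given a morphism from a free module $F''$ to an effective module $F'/N'$,
lift it to $F''\to F'$. Let $N$ be the sum of $N'$ and the graph of the
lift. The kernel of the morphism is $N\cap F''$, so we can compute
generators for it. It follows that a submodule of an effective module is
effective as soon as we know finitely many generators for it. We know
generators for the image of a morphism $M\to M'$ of effective modules. We
obtain generators for its kernel by composing with a free cover of $M$.
Cokernels and direct sums are immediate. Tensor products are handled by
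right exactness and the formula $F_I\otimes F_{I'}=\bigoplus_RF_R$, where
$R$ ranges over the subsets of $I\times I'$ that project onto both factors.
This proves (2).

For (3), put $M^{(2)}(X)=M(X\times[2])$. This construction is exact, and
$F_I^{(2)}=\bigoplus_RF_R$, where $R$ ranges over the subsets of $I^2$
whose entries cover $I$. So $M^{(2)}$ is effective. The projections
$X\times[2]\to X$ induce a morphism $M\to M^{(2)}$. We can compute its
kernel $M_1$, which consists of torsion elements. If $M_1=0$, then $M$ has
no nonzero torsion, since each surjection $Y\to X$ can be completed to a
factorization $X\times[2]^k\to Y\to X$ of a projection into surjections. If
$M_1\ne0$, replace $M$ by $M/M_1$ and repeat. This does not change whether
an element is torsion. By (1) the process stops, and the torsion elements
of $M$ are those that have been sent to $0$.
\end{proof}

\subsection{\sc The linear span of the term operations.}
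Let $\mathbb E$ be a finite algebra. For a term $t$ with variables in $X$
and an assignment $a:X\to E$, write $t(a)$ for the value of $t$. Let
$L_{\mathbb E}(X)$ be the space of $K$-valued functions on such terms that
is spanned by the functions
\[
t\mapsto\chi(t(a))\qquad(a:X\to E,\quad\chi:E\to K).
\]
A surjection $\sigma:Y\to X$ acts by renaming the variables of $t$, which
replaces $a$ by $a\sigma$. Thus $L_{\mathbb E}$ is a module. The next
theorem requires no Maltsev condition.

\begin{theorem}\label{span}
The module $L_{\mathbb E}$ is effective.
\end{theorem}

\begin{proof}
We work with duals. A \emph{family} is a covariant functor from finite
nonempty sets and surjections to finite-dimensional $K$-spaces, and it is
\emph{effective} if its dual module is. Lemma~\ref{modules}(2) holds for
families by duality. If $W$ is a finite-dimensional space, then
$X\mapsto W^{\Surj(X,I)}$ is dual to a free module. Sorting maps by their
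images shows that the same is true of $X\mapsto W^{I^X}$. In both families
$\sigma$ sends a function $f$ to $a\mapsto f(a\sigma)$.

We twice use the following fact: \emph{a subdirect product of finitely many
finite semisimple unital rings consists of all tuples that lie in each of
its projections onto two factors.} To verify it, split the factors into
simple rings. The kernels of the projections onto these are pairwise equal
or comaximal, so the Chinese Remainder Theorem applies.

\begin{claim}\label{associative}
Let $\Lambda$ be a finite-dimensional unital associative $K$-algebra. Let
$V$ be an effective subfamily of $X\mapsto\Lambda^{I^X}$ in which all maps
$V(\sigma)$ are onto. Let $R(X)$ be the unital subalgebra generated by
$V(X)$. Then $R$ is effective.
\end{claim}

The maps $R(\sigma)$ are also onto. Therefore the projection of $R(X)$ onto
a coordinate $a\in I^X$ depends only on the image of $a$. Likewise its
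projection onto two coordinates $a,b$ depends only on the image $J$ of
$(a,b):X\to I^2$, and can be read off from $R(J)$. Write $R_a$ for the
projection onto $a$, and let $S(X)$ be the image of $R(X)$ in
$\prod_aR_a/\operatorname{rad}R_a$. These products form an effective
family. By the fact above, $S$ is cut out of it by conditions on pairs of
coordinates. That is, $S$ is the kernel of a morphism to a family
\[
X\mapsto\bigoplus_{\emptyset\ne J\subseteq I^2}W_J^{\,\Surj(X,J)},
\]
where $W_J$ is the product of the two relevant semisimple rings modulo the
projection of $S(J)$ onto them. So $S$ is effective.

Let $\Phi$ be the tensor algebra on $V$, and write $S=\Phi/\mathfrak a$. We
suppress $X$ from the notation. The kernel of $R\to S$ lies in the product
of the radicals, so $R$ is an image of $\Phi/\mathfrak a^{2^k}$ once
$2^k\ge\dim\Lambda$. It therefore suffices to prove that whenever a
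quotient $S=\Phi/\mathfrak a$ is effective, so is $\Phi/\mathfrak a^2$.

Write $\bar w$ for the image of $w\in\Phi$ in $S$. Let
$d:\Phi\to S\otimes V\otimes S$ be the derivation with
$dv=1\otimes v\otimes1$, and define
$\partial(x\otimes v\otimes y)=x\bar v\otimes y-x\otimes\bar vy$. Then
$d(\mathfrak a^2)=0$ and $\partial dw=\bar w\otimes1-1\otimes\bar w$.
For a fixed $X$, choose a linear section $x\mapsto x'$ of $\Phi\to S$ with
$1'=1$. Define linear maps
\[
h(x\otimes v\otimes y)=(x'v-(x\bar v)')\,y'+\mathfrak a^2
\in\mathfrak a/\mathfrak a^2,\qquad
h_0(x\otimes y)=(dx')\,y.
\]
The map $h$ is right $S$-linear, and we have
\[
h(dw)=w-(\bar w)'+\mathfrak a^2,\qquad d(h(z))=z-h_0(\partial z).
\]
The first identity follows by induction on the length of a word $w$, using
$d(wv)=(dw)\bar v+\bar w\otimes v\otimes1$. The second follows by expanding
the left side for $z=x\otimes v\otimes y$. Together they show that
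$\mathfrak a\cap\ker d=\mathfrak a^2$ and $\ker\partial=d(\mathfrak a)$.
Hence the natural map $w\mapsto(\bar w,dw)$ identifies
$\Phi/\mathfrak a^2$ with
\[
\{(x,z)\in S\oplus(S\otimes V\otimes S)\mid
\partial z=x\otimes1-1\otimes x\}.
\]
This is the kernel of a morphism of effective families, and
Claim~\ref{associative} is proved.

\medskip
We may replace nullary operations of $\mathbb E$ by constant unary ones.
Extend all operations multilinearly to the space $W$ with basis $E$, and
let them act coordinatewise on $W^{E^X}$. Let $T(X)\le W^{E^X}$ be the span
of the tuples $(t(a))_{a\in E^X}$, where $t$ ranges over all terms. The
dual of $T$ is $L_{\mathbb E}$, so we must show that $T$ is effective.

The space $T(X)$ is the multilinear subalgebra generated by $T_0(X)$, the
span of the tuples that come from variables. The family $T_0$ is an image
of the family of linear forms on $K^X$. The latter is the kernel of the
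morphism $K^{K^X}\to K^{(K^2)^X}$ that sends $f$ to
$(a,b)\mapsto f(a+b)-f(a)-f(b)$. So $T_0$ is effective.

For a subspace $U\le W^{E^X}$, let $R[U]\le\operatorname{End}(W)^{E^X}$ be
the unital algebra generated by the operators
\[
z\mapsto f(u_1,\ldots,u_{j-1},z,u_{j+1},\ldots,u_k),
\]
where $f$ is a basic operation and the $u_l$ lie in $U$. Put
$T_{i+1}=R[T_i]\,T_i$. Suppose that $T_i$ is effective and its maps are
onto. The span of the generating operators is an image of a direct sum of
tensor powers of $T_i$, so $R[T_i]$ is effective by
Claim~\ref{associative}. Then $T_{i+1}$, an image of $R[T_i]\otimes T_i$,
is effective and its maps are onto. The following claim finishes the proof.

\begin{claim}
$T_{3|E|}=T$.
\end{claim}

Fix $X$. The projection of $T_i$ onto a pair of coordinates grows strictly
with $i$ until it is closed under the operations. So for $i\ge2|E|$ the
spaces $T_i$ and $T$ have the same projections onto pairs of coordinates,
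and the same is then true of $R[T_i]$ and $R[T]$. Let $R_a$ be the
projection of $R[T]$ onto coordinate $a$, and let $N_a$ be its radical. By
the fact above, $R[T_i]$ and $R[T]$ have the same image in
$\prod_aR_a/N_a$. Put $T^j=T\cap\prod_aN_a^jW$. Then $T^0=T$ and
$T^{|E|}=0$, and $R[T]$ acts on $T^j/T^{j+1}$ through that image.

It suffices to show, for $i\ge2|E|$, that $T=T_i+T^j$ implies
$T=T_{i+1}+T^{j+1}$. Let $U=(T_{i+1}\cap T^j)+T^{j+1}$. This space lies
between $T^{j+1}$ and $T^j$ and is invariant under $R[T_i]$. Hence it is
invariant under $R[T]$, which means that it is an ideal of $T$. From
$T_i\subseteq T_{i+1}\subseteq T_i+T^j$ we get $T_{i+1}\subseteq T_i+U$.
Each basic operation maps tuples from $T_i$ into $T_{i+1}$, so $T_i+U$ is a
subalgebra. It contains $T_0$, and therefore
$T=T_i+U\subseteq T_{i+1}+T^{j+1}$.
\end{proof}

\subsection{\sc The algorithm.}\mbox{}

\medskip
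\noindent{\it Proof of Theorem~\ref{decidable}.}
We solve (Q) by recursion on $|B|$. If $|B|=1$, the answer is Yes.
Otherwise choose a minimal nonzero congruence $\gamma$ of $\mathbb B$, and
decide whether $\mathbb B/\gamma\in\form(\mathbb A)$. If not, the answer is
No. So assume that $\mathbb B/\gamma\in\form(\mathbb A)$.

Put $\mathbb E=\mathbb A^r\times\mathbb B$. For each prime $p\le|A|$, form
$L_{\mathbb E}$ over $\mathbb F_p$. Let $G_p(X)\le L_{\mathbb E}(X)$ be
spanned by the functions
\[
t\mapsto\chi\bigl(t(a_1),\ldots,t(a_r),t(b)/\gamma\bigr),
\]
where the assignments $a_i:X\to A$ and $b:X\to B$ are all
\emph{surjective}, and $\chi$ is arbitrary. This defines a submodule. It is
generated in sizes at most $|E|$, since $(a_1,\ldots,a_r,b)$ factors
through its image. So $L_{\mathbb E}/G_p$ is effective.

For $\psi:B\to\mathbb F_p$, let $\tilde\psi\in L_{\mathbb E}(B)$ be the
function $t\mapsto\psi(t(\mathrm{id}_B))$. If $\beta:X\to B$ is surjective,
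then $\tilde\psi\beta$ is the function $t\mapsto\psi(t(\beta))$.

\begin{claim}\label{criterion}
$\mathbb B\in\form(\mathbb A)$ if and only if, for each $(u,v)\in\gamma$
with $u\ne v$, there are a prime $p\le|A|$ and a function
$\psi:B\to\mathbb F_p$ such that $\psi(u)\ne\psi(v)$ and $\tilde\psi$ is
torsion in $L_{\mathbb E}/G_p$.
\end{claim}

Suppose that $\mathbb D\le\mathbb A^n$ is subdirect and
$\mu:\mathbb D\to\mathbb B$ is onto. Apply Lemma~\ref{degree} to
$\ker\mu\prec\mu^{-1}(\gamma)$ and to preimages $x,y$ of $u,v$. Define
$\psi$ on $u/\gamma$ by $\psi(\mu(z))=\varphi(z)$, and let $\psi$ vanish
elsewhere. Take $X=D$ as the set of variables, so that $\mu$ and the
projections $\pi_i$ are surjective assignments. For every term $t$ we have
\[
\psi(t(\mu))=\chi_0(t(\mu)/\gamma)\cdot
\varphi\bigl(t(\pi_1),\ldots,t(\pi_n)\bigr),
\]
where $\chi_0$ is the indicator function of the element $u/\gamma$. Since
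$\varphi$ has degree at most $r$, this shows that $\tilde\psi\mu\in G_p(X)$.

Conversely, choose $p$ and $\psi$ for each pair $(u,v)$. Taking a fiber
product over $B$, we find one surjection $\beta:X\to B$ such that
$\tilde\psi\beta\in G_p(X)$ for all these choices. Send each term $t$ to
the tuple that lists $t(a)$ for $a\in\Surj(X,A)$ and $t(b)/\gamma$ for
$b\in\Surj(X,B)$. These tuples form a finite subdirect product $\mathbb D$
of copies of $\mathbb A$ and $\mathbb B/\gamma$, so
$\mathbb D\in\form(\mathbb A)$. If $t$ and $t'$ give the same tuple, then
$(t(\beta),t'(\beta))\in\gamma$, and $\psi(t(\beta))=\psi(t'(\beta))$ for
every chosen $\psi$. Hence $t(\beta)=t'(\beta)$. Thus $t\mapsto t(\beta)$
induces a homomorphism of $\mathbb D$ onto $\mathbb B$, proving the claim.

There are finitely many $p$ and $\psi$ to examine, so
Lemma~\ref{modules}(3) decides the condition in Claim~\ref{criterion}. This
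solves (Q).

For (R), the answer is No if there is no homomorphism
$\mathbb B\to\mathbb A$. Otherwise add a constant symbol $c_b$ for each
$b\in B$. Let $\mathbb B^+$ interpret $c_b$ as $b$, and for each
homomorphism $\nu:\mathbb B\to\mathbb A$ let $\mathbb A_\nu$ interpret it
as $\nu(b)$. A finite subdirect product of algebras $\mathbb A_\nu$ is the
same thing as a finite subdirect power $\mathbb D$ of $\mathbb A$ together
with a homomorphism $\mathbb B\to\mathbb D$. A homomorphism from it to
$\mathbb B^+$ is the same thing as a left inverse of that homomorphism. So
the answer to (R) is Yes exactly when $\mathbb B^+$ lies in the formation
generated by the $\mathbb A_\nu$, which is $\form(\prod_\nu\mathbb A_\nu)$.
This product satisfies every Maltsev condition that $\mathbb A$ does, so
the solution of (Q) applies to it. $\Box$

\section{An example}

This section proves Theorem~\ref{example}. A \emph{two-counter machine}
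$\mathcal M$ has a finite set $Q$ of states, including an initial state
$q_0$ and a halting state. Each other state $q$ than the halting state
carries instructions $I(q,0)$ and $I(q,1)$. Each instruction names a
counter $k\in\{1,2\}$ and a next state. Either the two are the same
\emph{increment} of counter $k$, or $I(q,0)$ is a \emph{zero test},
executed when counter $k$ is zero, and $I(q,1)$ is a \emph{decrement},
executed when counter $k$ is positive. On input $m$ the counters start at
$(m,0)$. We write $q_t$ for the state after $t$ steps.

It helps to picture the counters as piles $1$ and $2$ of tokens, beside a
discard pile $3$. We start with $m$ tokens in pile $1$. Every step
introduces one new token, which goes to pile $k$ if the step increments
counter $k$, and to pile $3$ otherwise. A decrement of counter $k$ also
moves an old token from pile $k$ to pile $3$. In a power of $\mathbb A$,
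each coordinate will follow one token.

The universe of $\mathbb A$ is
\[
\{0,g,e\}\cup\{\lambda_\circ,\lambda_1,\kappa_\circ,\kappa_1\}\cup
\bigl(Q\times\{\circ,+,1,2,3\}\bigr).
\]
Read $g$ as ``the token followed by this coordinate'' and $e$ as ``some
other token''. In a pair $(q,s)$ we call $s$ the \emph{status}. It is the
pile holding the followed token, or it is $\circ$ or $+$ if that token has
not yet been introduced. Put $\widehat{(q,\circ)}=(q,+)$, and $\hat u=u$
for all other elements $u$. On tuples the hat acts coordinatewise. It is
not an operation of $\mathbb A$.

\emph{All values of operations that we do not specify are $0$.} There are a
semilattice operation with $x\wedge x=x$, a constant $c=\lambda_\circ$, and
four operations given, for $s\in\{\circ,1\}$, by
\begin{gather*}
\op{load}(\lambda_s,e)=\lambda_s,\qquad
\op{load}(\lambda_\circ,g)=\lambda_1,\\
\op{seal}(\lambda_s)=\kappa_s,\qquad
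\op{fin}\bigl(\lambda_s,\widehat{(q_0,s)}\bigr)=\kappa_s,\\
\op{run}(\lambda_s,x,y)=(q_0,s)\quad\text{if }
\{x,y\}\not\subseteq\{0,\lambda_\circ,\kappa_\circ\}.
\end{gather*}

The remaining operations are $\op{next}_\varepsilon$ and
$\op{back}_\varepsilon$, for $\varepsilon\in\{0,1\}$. Let $u=(q,s)$. Call
$x$ \emph{admissible} for $u$ if $x=e$, or if $x=g$ and $s\in\{\circ,+\}$.
Suppose that $I=I(q,\varepsilon)$ exists, with counter $k$ and next state
$q'$. Call $y$ \emph{legal} for $u$ in each of the following cases:
\begin{enumerate}
\item[(a)] $I$ is an increment;
\item[(b)] $I$ is a zero test and $s\ne k$;
\item[(c)] $I$ is a decrement, and either $y=e$, or $y=g$ and $s=k$.
\end{enumerate}
If $x$ is admissible and $y$ is legal, put
$\op{next}_\varepsilon(u,x,y)=(q',s')$, where
\[
s'=\begin{cases}
k&\text{if $x=g$ and $I$ is an increment,}\\
3&\text{if $x=g$ and $I$ is not an increment,}\\
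3&\text{if $y=g$ and $I$ is a decrement,}\\
\circ&\text{if $x=e$ and $s\in\{\circ,+\}$,}\\
s&\text{otherwise.}
\end{cases}
\]
Finally, for any pair $u=(q,s)$, and with
$v=\op{next}_\varepsilon(u,x,y)$, put
\[
\op{back}_\varepsilon(u,x,y,w)=\begin{cases}
u&\text{if $x$ is not admissible for $u$,}\\
u&\text{if $x=e$, $v\ne0$ and $w=\hat v$,}\\
\hat u&\text{if $x=g$, $v\ne0$ and $w=\hat v$.}
\end{cases}
\]

The algebra $\mathbb B_m$ has universe
$\{0,*,z_1,\ldots,z_m\}\cup\{u_S\mid S\subseteq[m]\}$, where
$[0]=\emptyset$. Its operations are given by
\begin{gather*}
x\wedge x=x,\qquad c=u_\emptyset,\qquad\op{seal}(u_{[m]})=*,\\
\op{load}(u_S,z_j)=u_{S\cup\{j\}}\quad(j\notin S),
\end{gather*}
with all other values equal to $0$. In particular $\op{fin}$ is identically
$0$ on $\mathbb B_m$. The subalgebra $\{0,\lambda_\circ,\kappa_\circ\}$ of
$\mathbb A$ is isomorphic to $\mathbb B_0$, and we identify the two. This
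gives Item (1) of Theorem~\ref{example}. Items (2) and (3) follow from the
next two claims.

\begin{claim}\label{nonhalting}
If $\mathcal M$ does not halt on input $m$, then $\mathbb B_m$ is not a
quotient of a finite subdirect power of $\mathbb A$.
\end{claim}

\begin{proof}
Suppose that $\mathbb D\le\mathbb A^n$ is subdirect and
$\mu:\mathbb D\to\mathbb B_m$ is onto. Choose preimages
$\wec d_1,\ldots,\wec d_m$ of $z_1,\ldots,z_m$, and put
\[
\wec u=\op{load}(\cdots\op{load}(c,\wec d_1)\cdots,\wec d_m).
\]
Then $\mu(\op{seal}(\wec u))=*$. We shall find $\wec w\in D$ with
$\op{fin}(\wec u,\wec w)=\op{seal}(\wec u)$. Applying $\mu$ then gives the
contradiction $0=*$.

Number the tokens of the infinite computation in order of appearance, and
fix once and for all which token each decrement removes. Let
$\omega=(\wec d_1,\ldots,\wec d_{m+t})$ be any sequence in $D$ extending
$(\wec d_1,\ldots,\wec d_m)$. Define $\wec v_\omega\in A^n$ by examining,
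in each coordinate $i$, the word $\wec d_1(i)\cdots\wec d_{m+t}(i)$:
\begin{itemize}
\item if every letter is $e$, then $\wec v_\omega(i)=(q_t,\circ)$;
\item if the $j$-th letter is $g$ and all others are $e$, then
$\wec v_\omega(i)=(q_t,s)$, where $s$ is the pile holding token $j$ after
$t$ steps;
\item otherwise $\wec v_\omega(i)=0$.
\end{itemize}

We first show that $\wec v_\omega\in D$. Let $\omega_0$ be the sequence
with $t=0$. The tuple $\wec v_{\omega_0}$ has $(q_0,s)$ where $\wec u$ has
$\lambda_s$, and has $0$ where $\wec u$ has $0$. Start with $c$, and apply
the maps $\wec y\mapsto\op{run}(\wec u,\wec y,\wec x)$ in succession, for
all $\wec x\in D$. In each coordinate some $\wec x$ has the entry $g$, so
the result is $\wec v_{\omega_0}$.

For general $\omega$, let $I(q_t,\varepsilon)$ be the instruction executed
at step $t+1$. If it is a decrement that removes token $j$, put
$\wec y=\wec d_j$; otherwise put $\wec y=c$. Wherever
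$\wec v_\omega(i)\ne0$, the entry $\wec y(i)$ is legal for it. Directly
from the definitions,
\begin{equation}\label{step}
\op{next}_\varepsilon(\wec v_\omega,\wec x,\wec y)=\wec v_{\omega\wec x}
\qquad(\wec x\in D),
\end{equation}
and this tuple is nonzero exactly where $\wec v_\omega(i)\ne0$ and
$\wec x(i)$ is admissible for it. By induction, every $\wec v_\omega$ lies
in $D$. Note that \eqref{step} remains true if some statuses $\circ$ in
$\wec v_\omega$ are changed to $+$.

Next we show that $\hat{\wec v}_\omega\in D$, by induction on the number of
elements of $D$ that do not occur in $\omega$. For each such element
$\wec x$ we have $\hat{\wec v}_{\omega\wec x}\in D$ by the induction
hypothesis. Start with $\wec v_\omega$, and apply in succession, for all
these $\wec x$, the maps
\[
\wec z\mapsto
\op{back}_\varepsilon(\wec z,\wec x,\wec y,\hat{\wec v}_{\omega\wec x}).
\]
By \eqref{step}, each application changes status $\circ$ to $+$ in the
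coordinates where $\wec x$ is $g$, and does nothing else. If
$\wec v_\omega(i)$ has status $\circ$, then every member of $\omega$ is $e$
in coordinate $i$. By subdirectness, some $\wec x$ not occurring in
$\omega$ is $g$ there. So the final result is $\hat{\wec v}_\omega$. This
argument includes the base case: when all of $D$ occurs in $\omega$, no
entry of $\wec v_\omega$ has status $\circ$.

Now $\wec w=\hat{\wec v}_{\omega_0}$ lies in $D$ and satisfies
$\op{fin}(\wec u,\wec w)=\op{seal}(\wec u)$.
\end{proof}

\begin{claim}\label{halting}
If $\mathcal M$ halts on input $m$, then $\mathbb B_m$ is a quotient of a
finite subdirect power of $\mathbb A$. If $m=0$, it is a retract of one.
\end{claim}

\begin{proof}
Suppose that $\mathcal M$ halts after $T$ steps, and put $n=m+T+2$. Let
$\wec g_j\in A^n$ have $g$ in coordinate $j$ and $e$ elsewhere. For
$0\le t\le T$, a \emph{$t$-configuration} is an $n$-tuple of pairs
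$(q_t,s_i)$ such that exactly $m+t$ statuses lie in $\{1,2,3\}$, and the
numbers of statuses equal to $1$ and to $2$ are the values of the counters
after $t$ steps. A tuple is \emph{forbidden} if it is a $t$-configuration
for some $t$ and at least one of its statuses is $+$.

Let $D$ consist of $\wec g_1,\ldots,\wec g_n$ and all tuples without an
entry $g$, except for $(e,\ldots,e)$ and the forbidden tuples. It contains
every tuple that has an entry $0$ and no entry $g$, so it projects onto $A$
in each coordinate. The $\wec g_j$ are the only members of $D$ that have an
entry $g$, and the only members that lie in $\{g,e\}^n$.

We show that $D$ is a subuniverse. The meet of two distinct members has an
entry $0$ and no entry $g$, so it lies in $D$. No other operation takes the
value $g$ or $e$, and only $\op{back}_0$ and $\op{back}_1$ can produce the
status $+$. It remains to exclude the possibility that
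\[
\wec v=\op{back}_\varepsilon(\wec u,\wec x,\wec y,\wec w)
\]
is a forbidden $t$-configuration, with
$\wec u,\wec x,\wec y,\wec w\in D$.

In that case $\wec u$ is also a $t$-configuration, and it has no status $+$
because it lies in $D$. Choose a coordinate $j$ where $\wec v$ has status
$+$. Then $\wec u(j)=(q_t,\circ)$ and $\wec x(j)=g$. Hence
$\wec x=\wec g_j$, which is admissible in every coordinate. Since $\wec v$
has no entry $0$, neither does
$\wec u'=\op{next}_\varepsilon(\wec u,\wec x,\wec y)$, and $\wec w$ is the
hat of $\wec u'$. Thus $I=I(q_t,\varepsilon)$ exists, so $t<T$, and
$\wec y$ is legal in every coordinate.

If $I$ is a zero test on counter $k$, then no status in $\wec u$ is $k$, so
that counter is zero. If $I$ is a decrement of counter $k$, then
$\wec y\in\{g,e\}^n$. Hence $\wec y=\wec g_l$ for some $l$, and $\wec u(l)$
has status $k$, so that counter is positive. In every case, then, $I$ is
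the instruction that $\mathcal M$ executes at step $t+1$, and $\wec u'$ is
a $(t+1)$-configuration. It has a status $\circ$, since $n>m+T$. So
$\wec w$ is forbidden, contrary to $\wec w\in D$.

We now define $\mu:\mathbb D\to\mathbb B_m$. For $S\subseteq[m]$, let
$\wec u_S$ have $\lambda_1$ in the coordinates in $S$ and $\lambda_\circ$
elsewhere. Put
\[
\mu(\wec g_j)=z_j\quad(j\le m),\qquad\mu(\wec u_S)=u_S,\qquad
\mu(\op{seal}(\wec u_{[m]}))=*.
\]
Call these tuples \emph{named}, and send all other members of $D$ to $0$.
Each nonzero entry in the operation tables of $\mathbb B_m$ is matched by
the same equation among named tuples. So $\mu$ is a surjective homomorphism
provided that an operation of $\mathbb D$ takes a named value only in these
instances.

Named tuples have no entry $0$, so a meet is named only if its two
arguments are the same named tuple. If $\op{load}(\wec u,\wec x)$ is named,
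it is some $\wec u_S$, and $\wec x\in\{g,e\}^n$. This forces
$\wec x=\wec g_j$ and $\wec u=\wec u_{S\setminus\{j\}}$ for some $j\in S$.
If $\op{seal}(\wec u)$ is named, then $\wec u=\wec u_{[m]}$. The operations
$\op{run}$, $\op{next}_\varepsilon$ and $\op{back}_\varepsilon$ never take
named values. Finally, if $\op{fin}(\wec u,\wec w)$ were named, then
$\wec u=\wec u_{[m]}$ and $\wec w$ would be a forbidden $0$-configuration.

Thus $\mu$ is a homomorphism onto $\mathbb B_m$. When $m=0$, the diagonal
embedding of $\mathbb B_0\le\mathbb A$ into $\mathbb D$ is a right inverse
of $\mu$.
\end{proof}

This proves Theorem~\ref{example}, and with it Theorem~\ref{main}.

\end{document}
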